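# Cauchy's Determinant, Its Permanent, and a Product Formula for Dunkl Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the individual terms of Cauchy's determinant are the weights in a product formula for the Dunkl kernel of the symmetric group. The formula holds in every dimension $n$ and for every positive multiplicity, when one argument lies on a coordinate axis. We also determine how much these terms can cancel. For interlacing points, the largest ratio of the sum of their absolute values to the determinant is $\big((\tfrac{2}{\pi e}+o(1))\log n\big)^n$. As an application, the norms of Dunkl translations grow faster than exponentially in $n$.

**Keywords**: Cauchy's determinant, permanent, Dunkl kernel, product formula, Pieri rule.

## 1 Introduction

Many expansion formulas for symmetric functions rest on Cauchy's identity

$$
\det\left(\frac1{c_j-a_i}\right)_{1\le i,j\le n}
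=\frac{\prod_{i<j}(a_i-a_j)(c_j-c_i)}{\prod_{i,j}(c_j-a_i)}. \tag{1.1}
$$

Ishikawa, Okada, Tagawa and Zeng [IOTZ] extended (1.1) and Schur's Pfaffian, and used their extensions to study Littlewood–Richardson coefficients.

For the Jack deformation of these coefficients, the central question is Stanley's positivity conjecture [St, Conjecture 8.3]. Its continuous counterpart asks for a positive product formula for Bessel functions of type A; see [R3, RV]. Proofs of Stanley's companion conjecture, on coefficients of classical multiplicity one, have recently been announced by Mickler and by Safonkin (see [Sf]). As far as we know, both positivity conjectures are open.

This paper does not settle them. It studies the natural route to them, which is to make one factor nonsymmetric (compare [Y, DJL]). We solve the continuous nonsymmetric problem in the Pieri case, and we measure the cancellation that this route has to overcome.

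Fix $k>0$. The Dunkl operators on $\mathbb R^n$ are

$$
T_if(x)=\frac{\partial f}{\partial x_i}(x)+k\sum_{j\ne i}\frac{f(x)-f(s_{ij}x)}{x_i-x_j},
$$

where $s_{ij}$ exchanges two coordinates. The Dunkl kernel $E(a,x)$ is the entire solution of $T_iE(a,\cdot)=a_iE(a,\cdot)$, $1\le i\le n$, with $E(a,0)=1$. Let $e_1,\dots,e_n$ be the standard basis. The Bessel function with index $\tau e_1$ is

$$
J_\tau(x)=\frac1n\sum_{i=1}^nE(\tau e_i,x).
$$

Let $a\in\mathbb R^n$ be *regular*, that is, have distinct entries. For $W\in(0,\infty)^n$, let $c_1<\dots<c_n$ be the roots of

$$
\sum_{i=1}^n\frac{W_i}{z-a_i}=1. \tag{1.2}
$$

These roots *interlace* $a$: one lies in each gap between the $a_i$, and one lies to the right of all of them. For $\sigma\in\mathcal S_n$ put $c_\sigma=(c_{\sigma(1)},\dots,c_{\sigma(n)})$ and

$$
\pi_\sigma=\frac{\operatorname{sgn}(\sigma)}{\det C}\prod_{i=1}^n\frac1{c_{\sigma(i)}-a_i},
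\qquad C=\left(\frac1{c_j-a_i}\right)_{1\le i,j\le n}. \tag{1.3}
$$

Thus the $\pi_\sigma$ are the terms of (1.1), scaled to have sum $1$.

Given $\tau>0$, the symbol $\mathbb E$ denotes the average over $W=\tau w$, where $w$ has the Dirichlet density $\Gamma(nk)\Gamma(k)^{-n}\prod w_i^{k-1}$ on the simplex $\sum w_i=1$. For a matrix $A$, we write $|A|$ for the matrix of absolute values of its entries.

Our results are collected in the following theorem.

**Theorem 1.1.**

(a) Let $k,\tau>0$, let $a$ be regular and let $x\in\mathbb C^n$. Then

$$
E(a,x)\,J_\tau(x)=\mathbb E\sum_{\sigma\in\mathcal S_n}\pi_\sigma\,E(c_\sigma,x). \tag{1.4}
$$

(b) Under the same assumptions, for $1\le i\le n$,

$$
E(a,x)\,E(\tau e_i,x)=\frac n\tau\,\mathbb E\sum_{\sigma\in\mathcal S_n}(c_{\sigma(i)}-a_i)\,\pi_\sigma\,E(c_\sigma,x). \tag{1.5}
$$

(c) Let $\kappa_n$ be the supremum of $\operatorname{per}|C|/\det C=\sum_\sigma|\pi_\sigma|$ over all $a_1<c_1<\dots<a_n<c_n$. Then

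$$
\lim_{n\to\infty}\frac{\kappa_n^{1/n}}{\log n}=\frac2{\pi e}. \tag{1.6}
$$

(d) Let $\Lambda_n$ be the supremum, over regular $a$, of the total variation of the signed measure against which $E(\cdot,x)$ is integrated in (1.5). It does not depend on $\tau$ or $i$. For every $k>0$,

$$
\frac{e^{-7/4}}{\Gamma(k)(\sqrt2\,\pi e)^k}
\le\liminf_{n\to\infty}\frac{\Lambda_n^{1/n}}{\log n}
\le\limsup_{n\to\infty}\frac{\Lambda_n^{1/n}}{\log n}
\le\frac2{\pi e}. \tag{1.7}
$$

Two special cases are known. If we symmetrize (1.4) in $x$, the $\pi_\sigma$ add up to $1$ and leave the Dixon–Anderson distribution of a rank-one perturbation [A, FR]. This is the continuous Pieri rule. For $n=2$, the identity (1.5) is Rösler's rank-one product formula [R1]. We know of no earlier explicit product formula for two Dunkl kernels of $\mathcal S_n$ in arbitrary dimension.

The kernel used in our proof is modelled on the nonsymmetric Cauchy kernel of Sahi [Sa] and of Mimachi and Noumi [MN]. Discrete nonsymmetric Pieri rules for multiplication by elementary symmetric functions appear in [B].

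Part (d) contrasts with the case of the group $\mathbb Z_2^n$. There the total variation is at most $(\sqrt2)^n$, by the rank-one bound of Amri, Anker and Sifi [AAS]. For the symmetric group, (1.7) excludes every bound that is exponential in $n$.

Section 2 proves (1.4) and (1.5) by an integration by parts. Section 3 proves (1.6). Section 4 proves (1.7) and identifies the part of the positivity that survives.

We shall use the following standard facts; see [R4] for an exposition.

- **(D1)** $E$ is holomorphic in $(k,a,x)$ for $\operatorname{Re}k>0$, and $E(a,x)=E(x,a)$ [O].
- **(D2)** For real $a$ and $\eta$, we have $|\partial_a^\nu E(a,\mathrm i\eta)|\le\|\eta\|^{|\nu|}$ [R2].
- **(D3)** Put $\Delta(a)=\prod_{i<j}(a_j-a_i)$ and $\omega=|\Delta|^{2k}$. The transform $\hat h(\xi)=\int h(a)E(a,-\mathrm i\xi)\,\omega(a)\,da$ is a bijection of the Schwartz space, and $\widehat{T_jh}=\mathrm i\xi_j\hat h$ [J].

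## 2 Proof of the identities (1.4) and (1.5) in Theorem 1.1

We first rescale $C$ to an orthogonal matrix. Then we show that the right-hand side of (1.4) defines an operator commuting with the Dunkl operators, and we compute its eigenvalues.

The following lemma is classical. We include its proof to fix the notation.

**Lemma 2.1.** Let $a$ be regular, and put $p(z)=\prod(z-a_i)$ and $r(z)=\prod(z-c_j)$.

(1) The map $W\mapsto c$ is a bijection from $(0,\infty)^n$ onto the set of increasing vectors interlacing $a$. Moreover

$$
\prod_iW_i=\frac{\prod_{i,j}|c_j-a_i|}{\Delta(a)^2},
\qquad
\prod_iW_i^{k-1}\,dW=\Big(\prod_iW_i\Big)^k|\det C|\,dc. \tag{2.1}
$$

(2) The numbers $V_j=p(c_j)/r'(c_j)$ are positive, and $\sum V_j=\sum W_i=\sum c_j-\sum a_i$. The matrix

$$
U=\left(\frac{\sqrt{W_iV_j}}{c_j-a_i}\right)_{1\le i,j\le n}
$$

is orthogonal.

(3) We have $|\pi_\sigma|=\prod_i|U_{i,\sigma(i)}|\le1$ and $\sum_{\sigma(i)=j}\pi_\sigma=U_{ij}^2$.

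**Proof.** By (1.2),

$$
\frac{r(z)}{p(z)}=1-\sum_i\frac{W_i}{z-a_i}. \tag{2.2}
$$

Hence $W_i=-r(a_i)/p'(a_i)$. Conversely, these numbers are positive whenever $c$ interlaces $a$. This gives the bijection and the first formula in (2.1). The second formula follows from $\partial W_i/\partial c_j=W_i/(c_j-a_i)$.

Differentiating (2.2) at $c_j$ gives $V_j^{-1}=\sum_iW_i/(c_j-a_i)^2$. So $V_j>0$, and the columns of $U$ are unit vectors. Subtracting the equations (1.2) at $c_j$ and at $c_l$ shows that distinct columns are orthogonal. Expanding (2.2) and $p/r=1+\sum_jV_j/(z-c_j)$ at infinity gives the two sums.

Finally, $\pi_\sigma=\operatorname{sgn}(\sigma)\prod_iU_{i,\sigma(i)}/\det U$, and $\det U=\pm1$. The cofactor formula gives $\sum_{\sigma(i)=j}\pi_\sigma=U_{ij}(U^{-1})_{ji}=U_{ij}^2$. ∎

For a continuous function $f$ and regular $a$, put

$$
M_\tau f(a)=\mathbb E\sum_\sigma\pi_\sigma f(c_\sigma).
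$$

Since $|\pi_\sigma|\le1$ and $\max|c_j|\le\max|a_i|+\tau$, this is continuous in $(\tau,a)$.

Let $\Omega$ be the set of pairs $(a,c)\in\mathbb R^{2n}$ with $a$ regular such that the increasing rearrangement of $c$ interlaces $a$. Let $\varepsilon(a)$ be the sign of $\Delta(a)$. Fix $\varphi\in C_c^\infty(0,\infty)$ and define

$$
G(a,c)=\varepsilon(a)\varepsilon(c)\,\varphi\Big(\sum_ic_i-\sum_ia_i\Big)\,
\frac{\prod_{i,j}|c_j-a_i|^k}{\prod_i(c_i-a_i)}
$$

on $\Omega$, and $G=0$ elsewhere.

When $c$ is increasing and interlaces $a$, the identity (1.1) shows that $\det C$ has the sign $\varepsilon(a)$. Therefore (2.1) gives

$$
\frac{\Gamma(k)^n}{\Gamma(nk)}\int_0^\infty\varphi(\tau)\,\tau^{nk-1}M_\tau f(a)\,d\tau
=\frac1{\omega(a)}\int_{\mathbb R^n}G(a,c)f(c)\,dc. \tag{2.3}
$$

**Proposition 2.2.** Suppose that $k>2$. Let $h$ be a Schwartz function, and let $f$ be smooth and bounded, with bounded first derivatives. Then, for each $i$,

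$$
\iint G(a,c)\,\big(T_ih(a)\,f(c)+h(a)\,T_if(c)\big)\,da\,dc=0. \tag{2.4}
$$

**Proof.** Each component of $\Omega$ is a chamber of the arrangement of hyperplanes $c_j=a_i$. On such a chamber, $G$ is a smooth factor times a product of powers of the $|c_j-a_i|$, with exponents greater than $1$. Thus $G$ is of class $C^1$ on $\mathbb R^{2n}$.

On $\Omega$, some $c_l$ lies between any two entries of $a$, and some $a_l$ lies between any two entries of $c$. Hence $G/(a_i-a_j)$ and $G/(c_i-c_j)$ are locally bounded. These functions, together with $G$ and its first derivatives, grow at most polynomially. On their support, $\max|c_j|\le\max|a_i|+O(1)$. This justifies the operations below.

Put $F(a,c)=h(a)f(c)$. In (2.4), integrate the derivatives by parts. In the reflected terms, substitute $a\mapsto s_{ij}a$ or $c\mapsto s_{ij}c$. The integral becomes $\iint F\cdot R$, where

$$
R=-\Big(\frac{\partial}{\partial a_i}+\frac{\partial}{\partial c_i}\Big)G
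+k\sum_{j\ne i}\left(\frac{G+G(s_{ij}a,c)}{a_i-a_j}+\frac{G+G(a,s_{ij}c)}{c_i-c_j}\right).
$$

Both reflected functions are equal to

$$
-G\,\frac{(c_i-a_i)(c_j-a_j)}{(c_i-a_j)(c_j-a_i)}.
$$

The case $n=2$ of (1.1) reads

$$
(c_i-a_i)(c_j-a_j)-(c_i-a_j)(c_j-a_i)=(a_i-a_j)(c_i-c_j).
$$

So the $j$th summand in $R$ is

$$
-G\,\frac{(c_i-c_j)+(a_i-a_j)}{(c_i-a_j)(c_j-a_i)}
=G\left(\frac1{c_i-a_j}-\frac1{c_j-a_i}\right).
$$

On the other hand, the definition of $G$ gives

$$
\Big(\frac{\partial}{\partial a_i}+\frac{\partial}{\partial c_i}\Big)G
=kG\sum_{j\ne i}\left(\frac1{c_i-a_j}-\frac1{c_j-a_i}\right).
$$

Hence $R=0$. ∎

**Proof of (1.4).** First suppose that $k>2$ and $x=-\mathrm i\eta$ with $\eta$ real. Take $f=E(\cdot,x)$, and let $u(a)$ be either side of (2.3). By (D2) and Lemma 2.1 (3), the function $u$ is bounded. Since $T_jf=x_jf$, Proposition 2.2 gives

$$
\int u\,(T_j+x_j)h\;\omega\,da=0\qquad(1\le j\le n)
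$$

for every Schwartz function $h$.

By (D3), the transform of $(T_j+x_j)h$ is $\mathrm i(\xi_j-\eta_j)\hat h$. Every Schwartz function vanishing at $\eta$ is a sum of functions of this form. Therefore the functional $h\mapsto\int uh\,\omega\,da$ is a constant multiple of $h\mapsto\hat h(\eta)$. It follows that $u$ is a constant multiple of $E(\cdot,x)$ on the regular set.

Since $\varphi$ is arbitrary, we conclude that for each $\tau$ there is a number $m_\tau(x)$ with

$$
M_\tau f(a)=m_\tau(x)\,E(a,x)
$$

for all regular $a$.

To find $m_\tau(x)$, let $a$ tend to $0$ through regular vectors, with $W=\tau w$ fixed. Then $c_j\to0$ for $j<n$, and $c_n\to\tau$. Thus $f(c_\sigma)\to E(\tau e_i,x)$, where $i$ is determined by $\sigma(i)=n$. Also $V_n\to\tau$, so Lemma 2.1 (3) gives

$$
\sum_{\sigma(i)=n}\pi_\sigma=\frac{W_iV_n}{(c_n-a_i)^2}\longrightarrow w_i.
$$

The $\pi_\sigma$ are bounded and $\mathbb E\,w_i=1/n$. By bounded convergence, $m_\tau(x)=J_\tau(x)$.

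This proves (1.4) for $k>2$ and imaginary $x$. By (D1), both sides are holomorphic in $x\in\mathbb C^n$ and in $k$ with $\operatorname{Re}k>0$. The general case follows. ∎

**Proof of (1.5).** Apply $T_i$, in the variable $x$, to (1.4). Since $J_\tau$ is symmetric,

$$
T_i\big(E(a,\cdot)J_\tau\big)=a_iE(a,\cdot)J_\tau+E(a,\cdot)\,T_iJ_\tau,
\qquad T_iJ_\tau=\frac\tau nE(\tau e_i,\cdot).
$$

On the right-hand side, $T_i$ multiplies $E(c_\sigma,x)$ by $c_{\sigma(i)}$. Subtracting $a_i$ times (1.4) gives (1.5). ∎

## 3 Proof of the asymptotic formula (1.6)

In this section $a_1<c_1<\dots<a_n<c_n$. By Lemma 2.1 (3), we have $\sum_\sigma|\pi_\sigma|=\operatorname{per}|U|$.

For a general orthogonal matrix, the sum of the absolute values of the entries can be as large as $n^{3/2}$. The sign pattern of $U$ gives a much better bound. The argument is the one behind the logarithmic bound for triangular truncation [KP].

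**Lemma 3.1.** Uniformly in $a$ and $c$,

$$
\sum_{i,j}|U_{ij}|\le\sum_{l=0}^{n-1}\frac1{\sin\frac{(2l+1)\pi}{2n}}=\frac2\pi\,n\log n+O(n).
$$

**Proof.** Let $S_{ij}=1$ for $j\ge i$ and $S_{ij}=-1$ for $j<i$. This is the sign of $U_{ij}$. Hence $\sum|U_{ij}|=\operatorname{tr}({}^tS\,U)$. Since $U$ is orthogonal, this is at most the sum of the singular values of $S$.

We have $S=I+Z+\dots+Z^{n-1}$, where $Z$ is the orthogonal matrix with $Z_{i,i+1}=1$, $Z_{n,1}=-1$, and all other entries zero. The eigenvalues of $Z$ are the roots of $z^n=-1$. So $S$ is normal, with eigenvalues $2/(1-z)$. Their absolute values are the terms of the stated sum.

The final estimate follows from $1/\sin t=1/t+1/(\pi-t)+O(1)$ on $(0,\pi)$. ∎

Put $\gamma(m)=(m!)^{1/m}$ for $m\ge1$. This sequence is increasing, $\gamma(1)=1$, and $\gamma(m)\sim m/e$.

Brègman's theorem [Br] states that a square $0$–$1$ matrix with positive row sums $m_i$ has permanent at most $\prod\gamma(m_i)$. We use its well-known extension to entries in $[0,1]$; compare [So].

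**Lemma 3.2.** There is a sequence $B_n$ with $B_n^{1/n}=(\frac2{\pi e}+o(1))\log n$ that has the following property. For all $a$ and $c$, the permanent of $|U|$, and that of each $(n-1)\times(n-1)$ submatrix of $|U|$, is at most $B_n$.

**Proof.** Let $\rho_i$ be the $i$th row sum of $|U|$, and put $m_i=\lceil\rho_i\rceil$. The entries of $|U|$ lie in $[0,1]$. Therefore its $i$th row is a convex combination of $0$–$1$ vectors with at most $m_i$ ones. The same is true of any part of that row.

The permanent is linear in each row. So Brègman's theorem bounds each of the permanents in question by $\prod_{i=1}^n\gamma(m_i)$.

Given $\delta>0$, choose $K$ such that $\gamma(m)\le(1+\delta)m/e+K$ for all $m$. The inequality of arithmetic and geometric means gives

$$
\prod_i\gamma(m_i)^{1/n}\le\frac{1+\delta}e\Big(1+\frac1n\sum_i\rho_i\Big)+K.
$$

Now apply Lemma 3.1 and let $\delta\to0$. ∎

For the lower bound we use matrix scaling, as in [LSW]. Two theorems are needed. By Sinkhorn's theorem [Si], a matrix with positive entries can be made doubly stochastic by multiplying its rows and columns by positive numbers. By the theorem of Egorychev and Falikman [E, F], a doubly stochastic matrix of order $n$ has permanent at least $n!/n^n$, and this is at least $e^{-n}$.

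**Lemma 3.3.** Let $H_n=1+\frac12+\dots+\frac1n$. If $A_{ij}\ge1/(|i-j|+1)$ for $1\le i,j\le n$, then

$$
\operatorname{per}A\ge e^{-n}(2H_n)^{n(1-2/H_n)}=\Big(\big(\tfrac2e+o(1)\big)\log n\Big)^n.
$$

**Proof.** Write $A_{ij}=\alpha_i\beta_jD_{ij}$ with $D$ doubly stochastic, and put $L=\sum_i\log(\alpha_i\beta_i)$. Then $\operatorname{per}A\ge e^{L-n}$.

For any doubly stochastic matrix $P$ with positive entries, the inequality $\log t\le t-1$ gives

$$
\sum_{i,j}P_{ij}\log\frac{A_{ij}}{P_{ij}}
=L+\sum_{i,j}P_{ij}\log\frac{D_{ij}}{P_{ij}}\le L. \tag{3.1}
$$

Take $P_{ij}=\dfrac1{2H_n(|i-j|+1)}$ for $i\ne j$. The off-diagonal entries in row $i$ have sum

$$
\frac{H_i+H_{n+1-i}-2}{2H_n}<1.
$$

So the diagonal can be filled with positive numbers to make $P$ symmetric and doubly stochastic.

Since $\sum_{i=1}^nH_i=(n+1)H_n-n$, the off-diagonal entries have total sum $n+1-2n/H_n$. For each of them, $A_{ij}/P_{ij}\ge2H_n$. The diagonal terms on the left of (3.1) are nonnegative, because $A_{ii}\ge1$. Hence $L\ge n(1-2/H_n)\log(2H_n)$. ∎

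**Proof of (1.6).** Lemma 3.2 gives $\kappa_n\le B_n$.

For the opposite inequality, take $a_i=i$ and $c_j=j+\frac12$. Then $|C|$ satisfies the hypothesis of Lemma 3.3. Each row of $C$ has squared length at most $\sum_{m\in\mathbb Z}(m+\frac12)^{-2}=\pi^2$. By Hadamard's inequality, $\det C\le\pi^n$. Therefore $\kappa_n^{1/n}\ge(\frac2{\pi e}+o(1))\log n$. ∎

## 4 Application to Dunkl translations

The Dunkl translation by $y$ is the operator that multiplies $E(\cdot,x)$ by $E(y,x)$. By (D3), a finite measure $\mu$ is determined by the function $x\mapsto\int E(c,x)\,d\mu(c)$. So (1.5) identifies the translation by $\tau e_i$ as

$$
f\longmapsto\frac n\tau\,\mathbb E\sum_\sigma(c_{\sigma(i)}-a_i)\,\pi_\sigma\,f(c_\sigma),
$$

and $\Lambda_n$ is its norm for the supremum norm.

Different permutations $\sigma$ contribute to different Weyl chambers, and $W\mapsto c$ is injective. Hence

$$
\Lambda_n=\sup_a\ \frac n\tau\,\mathbb E\sum_\sigma|c_{\sigma(i)}-a_i|\,|\pi_\sigma|. \tag{4.1}
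$$

Dilating $a$ and permuting its entries shows that this does not depend on $\tau$ or $i$.

**Proof of (1.7).** We begin with the upper bound. Let $U^i_j$ be $U$ with row $i$ and column $j$ removed. By Lemma 2.1,

$$
\sum_\sigma|c_{\sigma(i)}-a_i|\,|\pi_\sigma|
=\sqrt{W_i}\,\sum_j\sqrt{V_j}\,\operatorname{per}|U^i_j|.
$$

We have $W_i\le\tau$ and $\sum_j\sqrt{V_j}\le\sqrt{n\tau}$. Lemma 3.2 applies after the rows are put in increasing order of the $a_l$. So (4.1) gives $\Lambda_n\le n^{3/2}B_n$.

We turn to the lower bound. The measure in (1.4) is the average over $i$ of the measures in (1.5). Consequently

$$
\mathbb E\sum_\sigma|\pi_\sigma|\le\Lambda_n
$$

for every $a$ and $\tau$.

Take $a=(1,2,\dots,n)$, and average over $\tau$ with the density $\tau^{nk-1}e^{-\tau}/\Gamma(nk)$. Then $W$ has the density $\Gamma(k)^{-n}\prod W_i^{k-1}e^{-W_i}$. By (2.1),

$$
\Lambda_n\ge\frac1{\Gamma(k)^n}\int e^{-\sum(c_j-j)}\Big(\prod_iW_i\Big)^k\operatorname{per}|C|\;dc, \tag{4.2}
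$$

where the integral is over increasing vectors $c$ interlacing $a$.

Restrict the integral to the box $c_j=j+t_j$, $\frac14\le t_j\le\frac34$. This box has volume $2^{-n}$. On it, the exponential factor is at least $e^{-3n/4}$, and Lemma 3.3 applies to $|C|$.

It remains to bound $\prod W_i$. Put $\Pi_l(t)=\prod_{m=1}^l(1+t/m)$. Since $\Delta(a)^2=\prod_j(j-1)!\,(n-j)!$, the first formula in (2.1) gives

$$
\prod_iW_i=\prod_{j=1}^n\left(t_j\,\Pi_{j-1}(t_j)\prod_{m=1}^{n-j}\Big(1-\frac{t_j}m\Big)\right)
\ge\prod_{j=1}^n\frac{\sin\pi t_j}\pi\cdot\frac{\Pi_{j-1}(t_j)}{\Pi_{n-j}(t_j)}.
$$

The inequality uses Euler's product for the sine.

The last quotient is at least $1$ if $j-1\ge n-j$. Otherwise it is at least

$$
\prod_{m=j}^{n-j}\Big(1+\frac1m\Big)^{-1}=\frac j{n-j+1}.
$$

In both cases it is at least $j/n$. Therefore

$$
\prod_iW_i\ge(\sqrt2\,\pi)^{-n}\,\frac{n!}{n^n}\ge(\sqrt2\,\pi e)^{-n}.
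$$

Substituting these bounds in (4.2), we obtain

$$
\Lambda_n^{1/n}\ge\frac{e^{-3/4}}{2\,\Gamma(k)(\sqrt2\,\pi e)^k}\Big(\frac2e+o(1)\Big)\log n.
$$

This is the lower bound in (1.7). ∎

For increasing $a$, the sign of $\pi_\sigma$ is $\operatorname{sgn}(\sigma)(-1)^d$, where $d$ is the number of indices $i$ with $\sigma(i)<i$. Negative weights therefore occur as soon as $n\ge3$, for example at the cycle $1\mapsto2\mapsto3\mapsto1$. They disappear when the symmetry is broken into only two blocks.

**Corollary 4.1.** Let $I\subset\{1,\dots,n\}$. Suppose that the continuous function $f$ is symmetric in the variables indexed by $I$, and also in the remaining variables. Then

$$
M_\tau f(a)=\mathbb E\sum_{\#K=\#I}\det(U_{I,K})^2\,f(c_{\sigma_K}),
$$

where $\sigma_K$ is any permutation with $\sigma_K(I)=K$. In particular, $M_\tau f\ge0$ if $f\ge0$.

**Proof.** The value $f(c_\sigma)$ depends only on $K=\sigma(I)$. By Laplace's expansion,

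$$
\sum_{\sigma(I)=K}\pi_\sigma
=(-1)^{\sum_{i\in I}i+\sum_{j\in K}j}\,\frac{\det U_{I,K}\,\det U_{I^c,K^c}}{\det U}.
$$

Jacobi's complementary minor formula and $U^{-1}={}^tU$ turn the right-hand side into $\det(U_{I,K})^2$. ∎

**Remark 4.2.** The positivity conjecture for Bessel functions cannot be proved by showing that the fully nonsymmetric weights are nonnegative. Already in the Pieri case these weights have sum $1$, while the sum of their absolute values can be $(\log n)^{n}e^{O(n)}$. Corollary 4.1 shows that the two-block refinement is free of this obstruction. We do not know whether it remains positive when $\tau e_1$ is replaced by an arbitrary vector.
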